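# A short proof that algebraic homotopy classes of a retract rational variety form a group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banecki proved that the classes of regular maps from a sphere to a nonsingular real retract rational variety form a subgroup of the homotopy group. We give a short proof from the definitions, using only textbook commutative algebra and no approximation theorem. The sum of two regular maps is given by an explicit formula. The proof needs the variety to be nonsingular only at the base point, and this hypothesis cannot be dropped.

## 1. Introduction

Varieties are real algebraic sets. A map is *regular* if it is given Zariski locally by quotients of polynomials with nonvanishing denominators. A variety $Y$ is *retract rational* if there are a Zariski open dense set $U\subset Y$, a Zariski open set $V\subset\mathbb R^m$, and regular maps $i:U\to V$ and $r:V\to U$ with $r\circ i=\mathrm{id}_U$. Such a $Y$ is irreducible, being the Zariski closure of $r(V)$.

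Let $e=(1,0,\dots,0)\in\mathbb S^n$. Write $\pi_n^{\rm alg}(Y,y_0)\subset\pi_n(Y,y_0)$ for the set of classes of regular maps $(\mathbb S^n,e)\to(Y,y_0)$.

**Theorem.** *Let $Y$ be a retract rational real affine variety and let $y_0$ be a nonsingular point of $Y$. Then $\pi_n^{\rm alg}(Y,y_0)$ is a subgroup of $\pi_n(Y,y_0)$ for every $n\ge1$.*

### Previous work

For nonsingular $Y$ this is the main theorem of Banecki [1, Theorem 1.4]. The proof there, the only one I know of, has three parts.

1. Nonsingular retract rational varieties are uniformly retract rational. This is the main theorem of [2].
2. There is a rational multiplication on $Y$ for which $y_0$ is a unit up to homotopy [1, §3]. Its construction uses an extension lemma from [3] and the Łojasiewicz inequality.
3. Continuous representatives supported in opposite hemispheres are approximated by regular maps, which are then multiplied. This uses the relative Stone–Weierstrass theorem, the main theorem of [3]. That theorem rests on the gluing of strong dominating sprays and on an approximation theorem of Banecki and Kucharz.

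The earlier proof for $Y=\mathbb S^k$ in [4] also relies on an approximation theorem, due to Bochnak and Kucharz [5].

### What is new

**Part 3 is eliminated.** Translations of $\mathbb R^n$ are regular automorphisms of $\mathbb S^n=\mathbb R^n\cup\{\infty\}$. We move the two given maps far apart and multiply them. The sum of $[f]$ and $[g]$ is represented by
$$s\longmapsto\mu\bigl(f(s+a),\,g(s-a)\bigr)$$
for a suitable large vector $a$.

**Part 2 becomes one identity.** We change the denominator in Banecki's weighted average so that $y_0$ is an exact unit for $\mu$ (Lemma 2). No estimates or unit homotopies are then needed.

**Part 1 is proved here in under a page** (Lemma 1). The statement is Banecki's, as is the strategy of combining a general projection, Nakayama's lemma and completion [2]. We shorten the argument by working on $Y$ itself, modulo the square of a denominator, instead of on an auxiliary product. A single cone replaces the Grassmannian dimension count and the separate Noether normalisation.

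**The result is stronger.** The variety may have arbitrary singularities away from $y_0$.

Sections 2–4 contain the whole proof and use no result of [1]–[5]. Section 5 contains complements. Throughout, $Y\subset\mathbb R^N$ and $y_0=0$.

## 2. A rational retraction defined at the base point

**Lemma 1.** *There are polynomial maps $P:\mathbb R^N\to\mathbb R^N$ and $Q:\mathbb R^N\to\mathbb R$ with $Q(0)=1$ such that*
$$P(x)=Q(x)\,x\ \text{ for }x\in Y,\qquad P(x)/Q(x)\in Y\ \text{ whenever }Q(x)\ne0. \tag{1}$$

*Proof.* Let $I\subset\mathbb R[x]=\mathbb R[x_1,\dots,x_N]$ be the prime ideal of $Y$. Put $\mathfrak m=(x_1,\dots,x_N)$ and $d=\dim Y$.

Read a local formula for $i$ as a rational map on $\mathbb R^N$ and compose it with $r$. This gives a rational map $P/Q$ with $Q\notin I$. It satisfies (1) generically, hence everywhere by Zariski density. If $Q(0)\ne0$, we rescale and are done. So assume $Q(0)=0$ and put $J=I+(Q^2)\subset\mathfrak m$. We will find a substitution that fixes $Y$ and makes the vanishing factor of the denominator cancel.

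*Step 1: modulo $J$, the coordinates are functions of $d$ local parameters.* The complex zero set $Z$ of $J$ has dimension at most $d-1$. So the Zariski closure $C$ of $\mathbb C\cdot Z$ is a cone of dimension at most $d$. It is stable under conjugation, so it is defined by real homogeneous polynomials. By the Nullstellensatz, suitable powers of these generate a homogeneous ideal $H\subset J$ with zero set $C$.

The complexified tangent space $T$ of $Y$ at the nonsingular point $0$ has dimension $d$. Cut the cone $C\cup T$ successively by $d$ general real hyperplanes through $0$. This gives real linear forms $u=(u_1,\dots,u_d)$ whose only common zero on $C\cup T$ is $0$. The conditions on $C$ and on $T$ give, respectively,
$$\mathfrak m^k\subset H+(u)\ \text{ for some }k,\qquad\qquad \mathfrak m=I+(u)+\mathfrak m^2. \tag{2}$$

Since $H$ is homogeneous, the first relation and induction on the degree show that the monomials of degree less than $k$ generate $M=\mathbb R[x]/J$ as an $\mathbb R[u]$-module. Iterating the second relation gives $\mathfrak m=I+(u)+\mathfrak m^k\subset J+(u)$. Hence $M=\mathbb R+(u)M$.

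Consider the local rings
$$B=\mathbb R[u]_{(u)}\ \subset\ A=\mathbb R[x]_{\mathfrak m},\qquad \mathcal O=A/IA.$$
By Nakayama's lemma, $1$ generates the $B$-module $M\otimes_{\mathbb R[u]}B$. In particular there is $\sigma\in B^N$ such that, coordinatewise in $\mathcal O$,
$$\sigma\equiv x \pmod{Q^2\mathcal O}. \tag{3}$$

By (2), $u$ is a regular system of parameters of $\mathcal O$. So $B$ embeds in $\mathcal O$, and both have completion $\widehat B=\mathbb R[[u]]$. Every ideal $\mathfrak b$ of a Noetherian local ring $B$ satisfies $\mathfrak b\widehat B\cap B=\mathfrak b$ [7, §8]. Therefore
$$b\,\mathcal O\cap B=bB\qquad\text{for all }b\in B. \tag{4}$$

*Step 2: the substitution.* Put $h=Q(\sigma)\in B$. By (3) and (1),
$$h\equiv Q,\qquad P(\sigma)\equiv Q\,x\pmod{Q^2\mathcal O}.$$
As $Q(0)=0$, the first congruence gives $h\mathcal O=Q\mathcal O$. In particular $h(0)=0$, and $h\neq0$ in the domain $\mathcal O$. The second congruence and (4) then give $P(\sigma)\in hB^N$.

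By (3) we can choose $w\in A^N$ such that $\varphi=\sigma+h^2w$ equals $x$ in $\mathcal O^N$. In $A$ we have
$$Q(\varphi)\equiv h,\qquad P(\varphi)\equiv P(\sigma)\pmod{h^2A}.$$
Thus $Q'=Q(\varphi)/h$ lies in $A$, with $Q'(0)=1$, and $P'=P(\varphi)/h$ lies in $A^N$.

The rational map $P'/Q'=(P/Q)\circ\varphi$ takes values in $Y$. It restricts to the identity on $Y$, because $\varphi$ and $P/Q$ do. Multiplying $P'$ and $Q'$ by a common denominator with value $1$ at $0$ gives the required polynomials. ∎

## 3. A multiplication with an exact unit

**Lemma 2.** *There are a Zariski open set $\Omega\subset Y\times Y$ containing $(Y\times\{0\})\cup(\{0\}\times Y)$ and a regular map $\mu:\Omega\to Y$ such that $\mu(x,0)=\mu(0,x)=x$ for all $x\in Y$.*

*Proof.* Let $R=P/Q$ be as in Lemma 1. For $x\in Y$ and $v\in\mathbb R^N$, expand in powers of $v$ and use $P(x)=Q(x)x$. This gives
$$Q\bigl(x+Q(x)v\bigr)=Q(x)\bigl(1+\alpha(x,v)\bigr),\qquad P\bigl(x+Q(x)v\bigr)=Q(x)\bigl(x+\beta(x,v)\bigr),$$
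where $\alpha$ and $\beta$ are polynomial and vanish for $v=0$. So, as rational maps on $Y\times\mathbb R^N$,
$$R\bigl(x+Q(x)v\bigr)=\frac{x+\beta(x,v)}{1+\alpha(x,v)}. \tag{5}$$
(This cancellation is the idea of [3, Lemma 3.2]; compare Gromov's localisation of sprays [6, §3.5].)

For $(x,y)\in Y\times Y$ define
$$\mu(x,y)=R\left(\frac{Q(y)\,x+Q(x)\,y}{D}\right),\qquad D=Q(x)+Q(y)-Q(x)Q(y).$$
The formula makes sense at $(0,0)$, so it defines a rational map from the irreducible variety $Y\times Y$ to $Y$. Let $\Omega$ be the Zariski open set on which this rational map is regular.

The argument of $R$ equals $x+Q(x)v$, where
$$v=\frac{y-x+Q(y)\,x}{D}.$$
Along $Y\times\{0\}$ we have $D=1$ and $v=0$. By (5), $\mu$ is therefore regular at every point $(x,0)$, with value $x$. Since $\mu$ is symmetric, the same holds at $(0,x)$. ∎

## 4. Proof of the Theorem

Identify $(\mathbb S^n,e)$ with $(\mathbb R^n\cup\{\infty\},\infty)$ by stereographic projection, and put $|\infty|=\infty$. A translation $s\mapsto s+a$ is a regular self-map of $\mathbb S^n$ fixing $\infty$. Indeed, in the opposite stereographic chart $t=s/|s|^2$ it reads
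$$t\longmapsto\frac{t+|t|^2a}{1+2\langle a,t\rangle+|a|^2|t|^2},$$
which is regular at $t=0$. Shrinking $a$ to $0$ gives a based homotopy from the translation to the identity.

Let $f,g:(\mathbb S^n,\infty)\to(Y,0)$ be regular. The constant map is regular, and $[f]^{-1}$ is represented by $f$ composed with a linear reflection of the sphere fixing $e$. It remains to represent the product $[f][g]$.

The set of $(s,s')\in\mathbb S^n\times\mathbb S^n$ with $(f(s),g(s'))\notin\Omega$ is compact. By Lemma 2 it lies in $\mathbb R^n\times\mathbb R^n$. So there is $\rho>0$ such that
$$(f(s),g(s'))\in\Omega\qquad\text{whenever }|s|\ge\rho\text{ or }|s'|\ge\rho. \tag{6}$$
Take $a=(\rho,0,\dots,0)$. Then $|s+a|\ge\rho$ on the hemisphere $s_1\ge0$, and $|s-a|\ge\rho$ on the hemisphere $s_1\le0$. Hence
$$F(s)=\mu\bigl(f(s+a),\,g(s-a)\bigr)$$
is a regular map $(\mathbb S^n,\infty)\to(Y,0)$.

To find its class, we push the region $|s|\ge\rho$ to $\infty$. For $0\le\tau\le1$ put
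$$c_\tau(s)=\frac{s}{1-\tau|s|/\rho}\quad\text{if }s\in\mathbb R^n\text{ and }\tau|s|<\rho,\qquad c_\tau(s)=\infty\quad\text{otherwise}.$$
This is a based homotopy with $c_0=\mathrm{id}$ and $|c_\tau(s)|\ge|s|$. Set
$$f_\tau(s)=f(c_\tau(s+a)),\qquad g_\tau(s)=g(c_\tau(s-a)).$$
By (6), $\mu(f_\tau,g_\tau)$ is defined for all $\tau$. It is a based homotopy from $F$ to $\mu(f_1,g_1)$.

Now $f_1=0$ on $s_1\ge0$ and $g_1=0$ on $s_1\le0$. Since $0$ is an exact unit, $\mu(f_1,g_1)$ equals $f_1$ on $s_1\le0$ and $g_1$ on $s_1\ge0$. By the definition of the product in $\pi_n$, including the case $n=1$,
$$[F]=[f_1][g_1]=[f][g].\qquad∎$$

## 5. Complements

### The base point must be nonsingular

Let $Y$ be the figure eight $y^2=x^2(1-x^2)$, based at its node. The map $\eta:\mathbb S^1\to Y$, $\eta(c,s)=(c,cs)$, is birational, so $Y$ is retract rational. The group $\pi_1(Y,0)$ is free on the two lobes $\gamma,\delta$, oriented by $\eta$.

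Let $(p,q):\mathbb S^1\to Y$ be a nonconstant based regular map. The rational function $q/p$ on $\mathbb S^1$ is bounded, hence regular. So the map lifts through $\eta$ to $(p,q/p)$, and its class is a power of $\gamma\delta$ or of $\delta\gamma$. Both $\gamma\delta$ and $\delta\gamma$ occur, by composing $\eta$ with rotations. Their product $\gamma\delta^2\gamma$ is not such a power, so $\pi_1^{\rm alg}(Y,0)$ is not a subgroup.

### Base points and Whitehead products

For nonsingular $Y$, Banecki [1] also shows that change of base point preserves $\pi_n^{\rm alg}$ and that all Whitehead products are algebraic. For completeness we recover these too. Here we do use approximation, but the case required follows from (5) by the standard spray argument (compare [5]).

**Proposition.** *Let $Y$ be nonsingular and retract rational. If a continuous map $f:\mathbb S^n\to Y$ is freely homotopic to a regular map, then it is a uniform limit of regular maps that agree with $f$ at $e$.*

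*Proof.* Apply Lemma 1 at every point of $Y$. We get finitely many maps $R_j=P_j/Q_j$, $1\le j\le l$, satisfying (1), such that the $Q_j$ have no common zero on $Y$. By (5), $G_j(x,v)=R_j(x+Q_j(x)v)$ is regular near $Y\times\{0\}$, and $G_j(x,0)=x$. Where $Q_j(x)\neq0$, its $v$-derivative at $0$ maps onto $T_xY$. Hence
$$G(x,v_1,\dots,v_l)=G_l(\cdots G_2(G_1(x,v_1),v_2)\cdots,v_l)$$
is regular near $Y\times\{0\}$, satisfies $G(x,0)=x$, and has $\partial_vG(x,0)$ onto $T_xY$ for every $x$.

Restrict $(x,v)\mapsto(x,G(x,v))$ to the vector bundle with fibres $(\ker\partial_vG(x,0))^\perp$, and apply the inverse function theorem along the zero section. This gives a Euclidean open neighbourhood $\Delta$ of the diagonal in $Y\times Y$ and a continuous map $\xi:\Delta\to\mathbb R^{lN}$ with $G(x,\xi(x,y))=y$.

Let $\mathcal U\subset C(\mathbb S^n,Y)$ be the open set of maps $f$ such that $(g,f)(\mathbb S^n)\subset\Delta$ for some regular $g$. It contains the closure of the set of regular maps. Conversely, for $f\in\mathcal U$, approximate $\xi(g,f)$ by a polynomial map $p$ with the same value at $e$. Then $G(g,p)$ is regular, approximates $f$, and agrees with $f$ at $e$. So $\mathcal U$ equals that closure. Being open and closed, it contains every map homotopic to a regular one. ∎

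The two statements now follow as in [1]. By the Proposition, a based class is algebraic exactly when its free homotopy class contains a regular map. This condition is unchanged by moving the base point along a path.

For continuous based maps $f:\mathbb S^n\to Y$ and $g:\mathbb S^m\to Y$, the Whitehead product is represented by $\mu(f\circ\omega_1,g\circ\omega_2)$, where
$$(\omega_1,\omega_2):\mathbb S^{n+m-1}\to\mathbb S^n\vee\mathbb S^m\subset\mathbb S^n\times\mathbb S^m$$
is the attaching map of the top cell. Both $\omega_j$ are null-homotopic. Replacing $f\circ\omega_1$ and $g\circ\omega_2$ by close based regular approximations therefore gives a regular representative.
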